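\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\numberwithin{equation}{section}

\begin{document}
\title{Undecidability and Degree Bounds for Polynomial Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

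\begin{abstract}
Let $n\ge23$. We prove that no algorithm decides whether a compact semialgebraic set in $\C^n$ is polynomially convex, whether it is finitely polynomially convex, or whether its polynomial hull contains the origin. In particular, the least $d$ for which a finitely polynomially convex semialgebraic set is $d$-polynomially convex has no computable bound. We also show that a uniform bound exists in every dimension once the set is thickened. If $K$ is any compact subset of the unit ball of $\C^n$ and $d\ge\exp(C_n\eps^{-2n})$, then the $d$-polynomial hull of $K$ lies in the polynomial hull of the $\eps$-neighborhood of $K$. This is sharp up to the value of $C_n$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Given a compact set $K\subset\C^n$ and an integer $d\ge1$, write
\[\cP_d(K)=\{z\in\C^n;\ |P(z)|\le\|P\|_K\text{ for every polynomial }P\text{ of degree at most }d\}.\]
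These \textit{$d$-polynomial hulls} decrease to the polynomial hull $\cP(K)=\cP_\infty(K)$, and polynomial convexity of $K$ means that $\cP(K)=K$. Following Slapar \cite{S1,S2}, we call $K$ \textit{$d$-polynomially convex} when $\cP_d(K)=K$, and \textit{finitely polynomially convex} when this happens for some finite $d$.

Recognizing polynomially convex sets is a basic problem of several complex variables, because these are the sets on which the Oka--Weil approximation theorem holds; see \cite{St}. In the plane one only has to check that the complement is connected. In higher dimensions it is natural to approach the problem through the sets $\cP_d(K)$, each of which is defined by a finite-dimensional condition, and to ask how large $d$ must be. Slapar \cite{S2} obtained sharp degree bounds for circular arcs and for plane arcs of total absolute curvature less than $\pi$. In \cite{S1} he asked for a characterization of the compact sets in $\C$ or $\C^n$ for which some finite degree suffices.

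We show that in high dimensions these problems have no effective solution, even for sets given by finitely many polynomial inequalities. Throughout, a \textit{semialgebraic set} is given by a Boolean combination of polynomial inequalities with rational coefficients in the real coordinates. Our main result is as follows.

\begin{theorem}\label{T1}
Let $n\ge23$. None of the following properties of a compact semialgebraic set $K\subset\C^n$ can be decided by an algorithm:
\begin{itemize}
\item[(i)] $K$ is finitely polynomially convex;
\item[(ii)] $0\in\cP(K)$;
\item[(iii)] $K$ is polynomially convex.
\end{itemize}
More precisely, \textup{(i)} is $\Sigma^0_1$-complete, \textup{(ii)} is $\Pi^0_1$-complete, and for $n\ge26$ property \textup{(iii)} is $\Pi^0_2$-complete.
\end{theorem}

The last assertion makes polynomial convexity strictly harder than the halting problem. Neither the property nor its failure can always be established by a finite certificate that a machine can check. The theorem has two further consequences.

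\begin{corollary}\label{C1}
Let $n\ge23$. For finitely polynomially convex semialgebraic sets $K\subset\C^n$, the least $d$ with $\cP_d(K)=K$ is not bounded by any computable function of the inequalities defining $K$.
\end{corollary}

\begin{corollary}\label{C2}
For all sufficiently large $n$, the property $0\in\cP(M)$ is undecidable even for semialgebraic sets $M\subset\C^n$ that are compact real-analytic totally real submanifolds without boundary.
\end{corollary}

Theorem \ref{T1} is deduced from the negative solution of Hilbert's tenth problem by means of the following construction.

\begin{theorem}\label{T2}
From an open semialgebraic set $W\subset\R^k$ one can compute a compact semialgebraic set $X_W\subset\C^{2k+5}$ with the following properties.
\begin{itemize}
\item[(a)] If $W\cap\Z^k\ne\emptyset$, then $X_W$ is finitely polynomially convex.
\item[(b)] If $W\cap\Z^k=\emptyset$, then $\cP(X_W)\setminus X_W$ is an analytic disk, and $\cP_d(X_W)\ne\cP(X_W)$ for every finite $d$.
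\end{itemize}
\end{theorem}

By (b), it is also undecidable whether $\cP_d(K)=\cP(K)$ for some finite $d$, which is the form in which the problem is posed in \cite{S1}. For $n=1$, polynomial convexity is decidable, since connectedness of semialgebraic sets is. We leave open the dimensions $2\le n\le22$, and the decidability of property (iii) for totally real manifolds.

The second part of the paper shows that the degree can be controlled as soon as $K$ is thickened. Let $\B$ be the closed unit ball of $\C^n$, and put $K_\eps=K+\eps\B$.

\begin{theorem}\label{T3}
For every $n\ge1$ there is a constant $C_n$ such that, for every compact set $K\subset\B$ and every $0<\eps<1$,
\[\cP(K)\subset\cP_d(K)\subset\cP(K_\eps)\qquad\text{whenever } d\ge\exp(C_n\eps^{-2n}).\]
\end{theorem}

The exponent $2n$ is optimal in every dimension.

\begin{theorem}\label{T4}
For every $n\ge1$ there is $c_n>0$ such that, for each $0<\eps<c_n$, some compact set $K\subset\B$ satisfies
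\[\cP_d(K)\not\subset\cP(K_\eps)\qquad\text{for all } d\le\exp(c_n\eps^{-2n}).\]
\end{theorem}

\section{Preliminaries}

\subsection{Hulls and representing measures}

We write $\D$ for the open unit disk and $\T$ for its boundary. The first lemma is standard; compare \cite[Lemma 2.1]{S2} and \cite[Section 1.2]{St}.

\begin{lemma}\label{Lmeas}
Let $K\subset\C^n$ be compact, $w\in\C^n$ and $1\le d\le\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $w\in\cP_d(K)$;
\item[(ii)] some probability measure $\mu$ on $K$ satisfies $\int P\,d\mu=P(w)$ for all polynomials $P$ of degree at most $d$;
\item[(iii)] no polynomial $P$ of degree at most $d$ has $P(w)=0$ and $\Real P>0$ on $K$.
\end{itemize}
If $\mu$ is as in \textup{(ii)}, then a polynomial of degree at most $d/2$ that is real $\mu$-almost everywhere is constant $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
If (i) holds, evaluation at $w$ extends by the Hahn--Banach theorem to a functional of norm one on $C(K)$ that maps $1$ to $1$. This gives (ii). Integration shows that (ii) implies (iii). If $|Q(w)|>\|Q\|_K$, then $P=1-Q/Q(w)$ violates (iii). Finally, a polynomial $P$ as in the last assertion has variance $\int P^2\,d\mu-(\int P\,d\mu)^2=0$.
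\end{proof}

If $X$ is polynomially convex and $f$ is holomorphic near $X$, the Oka--Weil theorem gives
\begin{equation}\label{EOW}
f(\cP(K))\subset\cP(f(K))\qquad\text{for every compact }K\subset X.
\end{equation}
In particular, $X\cap f^{-1}(S)$ is polynomially convex whenever $S\subset\C$ is.

\begin{lemma}\label{Lcircle}
Let $X\subset\T\times\C^N$ be compact, and let $\zeta$ denote the first coordinate. If $\zeta$ has no zero on $\cP(X)$, then $\cP_d(X)\subset\T\times\C^N$ for all large $d$.
\end{lemma}

\begin{proof}
Approximating $1/\zeta$ on $\cP(X)$, we find a polynomial $Q$ with $\Real(\zeta Q)>0$ on $X$. For every $\zeta_0\in\C$,
\begin{equation}\label{Ecircle}
(\zeta-\zeta_0)(1-\overline{\zeta_0}\zeta)=\zeta\,|\zeta-\zeta_0|^2,\qquad\zeta\in\T.
\end{equation}
If $|\zeta_0|\ne1$, the polynomial $(\zeta-\zeta_0)(1-\overline{\zeta_0}\zeta)Q$ therefore has positive real part on $X$, and it vanishes on $\{\zeta=\zeta_0\}$. By Lemma \ref{Lmeas}, any $d\ge\deg Q+2$ will do.
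\end{proof}

\subsection{Semialgebraic sets and Diophantine equations}

By the Tarski--Seidenberg theorem \cite{BPR}, a set defined by a first-order formula over the ordered field $\R$, with rational coefficients, is semialgebraic. Its defining inequalities can be computed from the formula, and the truth of a formula without free variables can be decided. In particular, if $K$ is semialgebraic and $d$ is finite, then $\cP_d(K)$ is semialgebraic and can be computed from $K$ and $d$.

A property is $\Sigma^0_1$, $\Pi^0_1$ or $\Pi^0_2$ if it has the form $\exists i\,R$, $\forall i\,R$ or $\forall i\,\exists j\,R$, respectively, with $R$ decidable and $i,j\in\N_0=\{0,1,2,\ldots\}$. It is complete for its class if every property in the class reduces to it by a computable map. Let $(S_e)_{e\in\N_0}$ be the standard list of the recursively enumerable subsets of $\N_0$. The property $0\in S_e$ is $\Sigma^0_1$-complete, and the property that $S_e$ is infinite is $\Pi^0_2$-complete \cite{So}.

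Matiyasevich's nine unknowns theorem, proved in full by Jones \cite{J}, states that every recursively enumerable subset of $\N_0$ has the form $\{a;\ \exists x\in\N_0^9,\ Q(a,x)=0\}$ for an integer polynomial $Q$. Applying it to the set $\{(e+a)^2+a;\ e\in\N_0,\ a\in S_e\}$, we obtain one integer polynomial $D$ such that, for all $e,a\in\N_0$,
\begin{equation}\label{ED}
a\in S_e\iff D(e,a,x)=0\text{ for some }x\in\N_0^9.
\end{equation}

\subsection{A function on the annulus}

Let $A=\{u\in\C;\ 1/2<|u|<2\}$.

\begin{lemma}\label{Lg}
There is a holomorphic function $g$ on $A$, with $g(1)=0$ and $|\Real g|<1$, such that:
\begin{itemize}
\item[(a)] $g$ extends holomorphically across $\partial A\setminus\R$, and there $\Real g(u)=\sgn\Imag u$;
\item[(b)] near each of the four real points $b\in\partial A$ we have $g(u)=\pm\frac{2i}{\pi}\log(u-b)+O(1)$;
\item[(c)] $t\mapsto\Imag g(2e^{it})$ is an increasing homeomorphism of $(0,\pi)$ onto $\R$.
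\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ be the bounded harmonic function on $A$ with boundary values $\sgn\Imag u$. Since $\omega(\bar u)=-\omega(u)$, we have $\omega(1)=0$, and $\omega$ has mean zero on every circle centered at $0$. Hence its conjugate has no period, and $\omega=\Real g$ with $g(1)=0$. Schwarz reflection gives (a).

Let $\xi$ be a M\"obius map that takes the boundary circle through $b$ to the extended real line, $b$ to $0$, and $A$ into the upper half-plane. For the right choice of sign, the real part of $g\mp(1+\frac{2i}\pi\log\xi)$ is bounded and vanishes on $\partial A\setminus\{b\}$ near $b$. By reflection and removal of the isolated singularity, it extends harmonically to a neighborhood of $b$. This proves (b).

On the upper half of the outer circle $\omega$ attains its maximum, so its radial derivative is positive there by Hopf's lemma. By the Cauchy--Riemann equations the function in (c) is strictly increasing, and by (b) it is unbounded at both ends.
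\end{proof}

On the disk, the function
\[g_0(\zeta)=-\frac{2i}\pi\log\frac{1+\zeta}{1-\zeta},\qquad g_0(0)=0,\]
has the same three properties, with $e^{it}$ in place of $2e^{it}$. It maps $\D$ conformally onto the strip $\{|\Real s|<1\}$. To damp the logarithmic singularities we use the weights
\[a_0(\zeta)=\kappa\,(1-\zeta^2)^{1/4},\qquad a(u)=\kappa\,(17-4u^2-4u^{-2})^{1/4},\]
with principal roots. The two radicands have nonnegative real part on $\overline\D$ and $\overline A$, respectively, and they vanish exactly at the real boundary points. By (b), we can fix a rational $\kappa>0$ so small that
\begin{equation}\label{Eag}
|a_0g_0|\le\tfrac12\quad\text{on }\D,\qquad |ag|\le\tfrac12\quad\text{on }A.
\end{equation}
The functions $a_0$ and $a$ are continuous and semialgebraic. We put $g_j=g$ and $a_j=a$ for $j\ge1$.

\section{Polynomial convexity and lattice points}

We construct a semialgebraic set over the circle whose hull over $\D$ is a single analytic disk. The boundary of this disk spirals near a nested family of singular points, and the numbers of turns at the successive levels run through all tuples of integers. We then cut out the places where these integers encode a point of $W$. Hulls of sets fibered over the circle are a classical subject \cite{AW,F}. The idea of detecting integers by an oscillating function goes back to Richardson \cite{R}.

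Put $m=k+2$. Starting from $U_0(\zeta)=\zeta$, define holomorphic functions on $\D$ by
\[G_j=g_{j-1}\circ U_{j-1},\qquad B_j=a_{j-1}\circ U_{j-1},\qquad U_j=2^{G_j},\qquad V_j=\frac{1+B_jG_j}{U_j}\]
for $j=1,\ldots,m$. This is possible because $|\Real G_j|<1$, so that $U_j(\D)\subset A$. We have $G_j(0)=0$ and $U_j(0)=V_j(0)=1$, and $|V_j|\le3$ by \eqref{Eag}. Hence
\[\Gamma=\Bigl(\zeta,\frac{U_1-1}\zeta,\frac{V_1-1}\zeta,\ldots,\frac{U_m-1}\zeta,\frac{V_m-1}\zeta\Bigr):\D\to\C^{2m+1}\]
is a bounded holomorphic map.

Let $E_0=\T$ and $E_{j}=\{\zeta\in E_{j-1};\ U_{j-1}(\zeta)\notin\R\}$. By Lemma \ref{Lg}(a) and induction, for $j\ge1$ the set $E_j$ is open in $\T$, the functions $G_j,B_j,U_j,V_j$ extend holomorphically across it, and $U_j(E_j)\subset\partial A$. Being nonconstant, $U_j$ takes the values $\pm2,\pm\frac12$ only at isolated points of $E_j$. Thus $E=E_m$ has countable complement in $\T$, and $\Gamma$ extends continuously to $\D\cup E$.

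We now describe the boundary values of $\Gamma$ by semialgebraic conditions. Use coordinates $z=(\zeta,p_1,q_1,\ldots,p_m,q_m)$ on $\C^{2m+1}=\C^{2k+5}$, let $\Delta\subset\C^{2m}$ be the closed polydisk of radius $4$ about the origin, and put
\[u_0=\zeta,\qquad u_j=1+\zeta p_j,\qquad v_j=1+\zeta q_j.\]

\begin{definition}
Let $Z$ be the set of points $z\in\T\times\Delta$ with the following property. For each $j\in\{1,\ldots,m\}$ such that $u_0,\ldots,u_{j-1}$ are all nonreal,
\begin{equation}\label{Estage}
|u_j|=2^{\sigma_j},\qquad\Real f_j=\sigma_j,\qquad|u_jv_j-1|\le\tfrac12,
\end{equation}
where
\[\sigma_j=\sgn\Imag u_{j-1},\qquad f_j=\frac{u_jv_j-1}{a_{j-1}(u_{j-1})}.\]
Let $Z^*$ be the relatively open subset of $Z$ on which $u_0,\ldots,u_{m-1}$ are all nonreal.
\end{definition}

The conditions are read in increasing order of $j$, so the denominator of $f_j$ is defined and nonzero when it is needed. The set $Z$ is semialgebraic. It is also compact: if $u_0,\ldots,u_{j-1}$ are nonreal at a limit of points of $Z$, then $\sigma_1,\ldots,\sigma_j$ are constant nearby, and \eqref{Estage} passes to the limit. For $\zeta\in E$, the point $\Gamma(\zeta)$ lies in $Z^*$, and at this point $u_j=U_j(\zeta)$ and $f_j=G_j(\zeta)$.

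\begin{definition}
On $Z^*$ put $y_j=\Imag f_j$ and $\delta=\sum_{j=1}^m|u_j-2|$. Let $O_W$ be the set of points of $Z^*$ at which
\[\delta<1,\qquad 9<y_{m-1}-y_m<10,\]
and $W$ contains the closed box
\begin{equation}\label{Ebox}
\{x'\in\R^k;\ |x'_i-x_i|\le\delta(1+|x_i|),\ 1\le i\le k\},\qquad\text{where }x_i=\frac{y_i-y_m}{y_{m-1}-y_m}.
\end{equation}
We define $X_W=Z\setminus O_W$.
\end{definition}

Since $W$ is open, $O_W$ is open in $Z$. Hence $X_W$ is compact. It is semialgebraic and computable from $W$ by the Tarski--Seidenberg theorem.

\begin{lemma}\label{Llattice}
The set $\Gamma(E)$ meets $O_W$ if and only if $W\cap\Z^k\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $\tau=2\pi/\log2=9.06\ldots$, and suppose first that $\Gamma(\zeta)\in O_W$. At this point $u_j=2^{\sigma_j+iy_j}$, and $|u_j-2|<1$ forces $\sigma_j=1$. Let $N_j$ be an integer nearest to $y_j/\tau$. Since $|2e^{it}-2|\ge4|t|/\pi$ for $|t|\le\pi$,
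\[|y_j-\tau N_j|\le\frac{\pi}{4\log2}|u_j-2|\le2|u_j-2|.\]
For $i<m$ and $n_i=N_i-N_m$ it follows that
\[y_i-y_m=\tau n_i+r_i,\qquad|r_i|\le2\delta<2.\]
The condition $9<y_{m-1}-y_m<10$ now gives $n_{m-1}=1$. Hence
\[\tau|x_i-n_i|=|r_i-x_ir_{m-1}|\le2\delta(1+|x_i|),\qquad1\le i\le k.\]
So $(n_1,\ldots,n_k)$ lies in the box \eqref{Ebox}, and therefore in $W$.

Conversely, let $(n_1,\ldots,n_k)\in W\cap\Z^k$. For a positive integer $\nu$, put
\[N_i=n_i-\nu\quad(1\le i\le k),\qquad N_{m-1}=1-\nu,\qquad N_m=-\nu.\]
Start with $t_m=0$. For $j=m,m-1,\ldots,1$, set $y_j=\tau N_j+t_j/\log2$ and use Lemma \ref{Lg}(c) to choose $t_{j-1}\in(0,\pi)$ with
\[g(2e^{it_{j-1}})=1+iy_j\quad\text{if }j>1,\qquad g_0(e^{it_0})=1+iy_1\quad\text{if }j=1.\]
We have $2^{1+iy_j}=2e^{it_j}$. Hence $\zeta=e^{it_0}$ belongs to $E$, with $G_j(\zeta)=1+iy_j$ and $U_j(\zeta)=2e^{it_j}$ for $1\le j\le m$. As $\nu\to\infty$, every $y_j$ tends to $-\infty$, so every $t_j$ tends to $0$. Consequently $\delta\to0$, $y_{m-1}-y_m\to\tau$ and $x_i\to n_i$. Thus $\Gamma(\zeta)\in O_W$ for large $\nu$.
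\end{proof}

Let $\lambda$ be normalized arc length on $\T$, and let $\Theta$ be the polynomial map
\[\Theta(z)=(\zeta,\zeta p_1,\zeta q_1,\ldots,\zeta p_m,\zeta q_m).\]
It is injective on $\T\times\Delta$ and sends the hyperplane $\{\zeta=0\}$ to the origin.

\begin{lemma}\label{Lrigid}
Let $\mu$ be a probability measure on $Z$ such that $\int P\circ\Theta\,d\mu=P(0)$ for all polynomials $P$. Then $\mu=\Gamma_*\lambda$.
\end{lemma}

\begin{proof}
Since $\int\zeta^l\,d\mu=0$ for $l\ge1$, the coordinate $\zeta$ has distribution $\lambda$. In particular, $\zeta\in E$ almost everywhere. The functions $P\circ\Theta$ are the polynomials in $\zeta,u_j,v_j$, and $\int u_j\,d\mu=\int v_j\,d\mu=1$ for $j\ge1$. Let $H$ be the closure of this algebra in $L^2(\mu)$. Then $H$ is invariant under multiplication by $u_j$ and $v_j$, and by continuity
\begin{equation}\label{Emult}
\int\phi\psi\,d\mu=\int\phi\,d\mu\int\psi\,d\mu,\qquad\phi,\psi\in H.
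\end{equation}
If $F$ belongs to the Hardy space $H^2(\D)$, then $F(\zeta)\in H$, and its integral is $F(0)$. This applies to the bounded function $1/U_j$. It applies to $1/B_j$, because $|\arg B_j|\le\pi/8$ gives the harmonic majorant $|B_j|^{-2}\le\sqrt2\,\Real(B_j^{-2})$. By \eqref{Eag}, it then applies to $G_j$ as well.

Let $1\le j\le m$, and assume that $u_i=U_i(\zeta)$ almost everywhere for all $i<j$; this is trivial for $j=1$. Then \eqref{Estage} holds almost everywhere, with
\[\sigma_j=\Real G_j(\zeta),\qquad f_j=(u_jv_j-1)/B_j(\zeta).\]
The function $u_j/U_j(\zeta)$ has modulus one, and its integral is one by \eqref{Emult}. Hence $u_j=U_j(\zeta)$ almost everywhere. Next, $\phi=i(f_j-G_j(\zeta))$ is real and belongs to $H$, and its integral is zero by \eqref{Emult}. Another application of \eqref{Emult} gives $\int\phi^2\,d\mu=0$. Thus $f_j=G_j(\zeta)$, and so $v_j=V_j(\zeta)$, almost everywhere. By induction, $z=\Gamma(\zeta)$ almost everywhere.
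\end{proof}

\begin{lemma}\label{Lfibers}
Every point of $\cP_4(X_W)$ whose first coordinate lies in $\T$ belongs to $X_W$.
\end{lemma}

\begin{proof}
Let $w$ be such a point, and let $\mu$ be a measure on $X_W$ given by Lemma \ref{Lmeas} with $d=4$. Then $w\in\T\times\Delta$. Since $|\int\zeta\,d\mu|=1$, the coordinate $\zeta$ is constant almost everywhere. So $u_j$ and $v_j$ agree almost everywhere with nonconstant affine functions of $p_j$ and $q_j$, respectively.

Let $1\le j\le m$, and suppose that the coordinates $p_i,q_i$ with $i<j$ are almost everywhere equal to those of $w$. If one of $u_0(w),\ldots,u_{j-1}(w)$ is real, then the conditions \eqref{Estage} required of $w$ involve only $\zeta$ and these coordinates, which $w$ shares with a point of $Z$. Hence $w\in Z\setminus Z^*\subset X_W$, and we are done.

Otherwise \eqref{Estage} holds almost everywhere for this $j$, with constant $\sigma_j$ and a constant denominator in $f_j$. The real function $i(f_j-\sigma_j)$ then agrees almost everywhere with a quadratic polynomial, so it is constant by Lemma \ref{Lmeas}. Thus $u_jv_j=c$ almost everywhere, where $|c-1|\le\frac12$, and
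\[\overline{u_j}=4^{\sigma_j}v_j/c.\]
It follows that $\Real u_j$ and $\Imag u_j$ agree almost everywhere with polynomials of degree one, so they too are constant. Therefore $p_j$ and $q_j$ are almost everywhere equal to their integrals, which are the corresponding coordinates of $w$.

If this induction continues through $j=m$, then $\mu$ is the point mass at $w$, and again $w\in X_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Along with (a) and (b), we prove that
\begin{equation}\label{Emember}
0\in\cP(\Theta(X_W))\iff W\cap\Z^k=\emptyset.
\end{equation}

Suppose that $W\cap\Z^k\ne\emptyset$. By Lemma \ref{Llattice} and continuity, $\Gamma$ maps an arc of $E$ into $O_W$, so $\Gamma_*\lambda$ is not carried by $X_W$. Lemmas \ref{Lmeas} and \ref{Lrigid} show that $0\notin\cP(\Theta(X_W))$. Since $\Theta(\cP(X_W))\subset\cP(\Theta(X_W))$, the coordinate $\zeta$ has no zero on $\cP(X_W)$. Lemmas \ref{Lcircle} and \ref{Lfibers} now give $\cP_d(X_W)=X_W$ for all large $d$.

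Suppose that $W\cap\Z^k=\emptyset$. Then $\Gamma(E)\subset X_W$ by Lemma \ref{Llattice}. As $\Gamma$ is bounded and $\lambda(E)=1$, we obtain $\Gamma(\D)\subset\cP(X_W)$. In particular, $0=\Theta(\Gamma(0))\in\cP(\Theta(X_W))$.

Let $w$ be any point of $\cP(X_W)\setminus X_W$, and let $\mu$ be given by Lemma \ref{Lmeas} with $d=\infty$. By Lemma \ref{Lfibers}, the first coordinate $\zeta_0$ of $w$ lies in $\D$. By \eqref{Ecircle}, the probability measure
\[\frac{|\zeta-\zeta_0|^2}{1-|\zeta_0|^2}\,\mu\]
annihilates every polynomial divisible by $\zeta$, so it equals $\Gamma_*\lambda$ by Lemma \ref{Lrigid}. Thus $\mu$ is the image under $\Gamma$ of the Poisson measure of $\zeta_0$, and $w=\Gamma(\zeta_0)$. Hence $\cP(X_W)\setminus X_W=\Gamma(\D)$. This set is not semialgebraic, since $U_1=2^{g_0}$ equals $1$ on an infinite discrete subset of $\D$. For finite $d$ the set $\cP_d(X_W)$ is semialgebraic, so it differs from $\cP(X_W)$.
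\end{proof}

\section{Undecidability}

\begin{proof}[Proof of Theorem \ref{T1}]
Property (i) says that $\cP_d(K)=K$ for some finite $d$, and (ii) says that $0\in\cP_d(K)$ for all finite $d$. Since the compact sets $\cP_d(K)$ decrease to $\cP(K)$, property (iii) says that for every $l\ge1$ there is a finite $d$ with $\cP_d(K)\subset K_{1/l}$. For fixed $d$ and $l$ these conditions are decidable. So the three properties are $\Sigma^0_1$, $\Pi^0_1$ and $\Pi^0_2$, respectively.

The inclusion $\C^n\subset\C^{n+1}$ preserves all the hulls, so it suffices to give the reductions in dimensions $23$ and $26$. With $D$ as in \eqref{ED}, let
\[W_e=\{x\in(-1,\infty)^9;\ |D(e,0,x)|<1\}.\]
This open set meets $\Z^9$ exactly when $0\in S_e$. By Theorem \ref{T2}, the set $X_{W_e}\subset\C^{23}$ is finitely polynomially convex if $0\in S_e$, and it is not polynomially convex otherwise. Hence (i) is $\Sigma^0_1$-complete and (iii) is undecidable. By \eqref{Emember}, the sets $\Theta(X_{W_e})$ show that (ii) is $\Pi^0_1$-complete.

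For the last assertion, let $0\le t\le1$ and put
\[W_{e,t}=\{(a,x)\in\R\times(-1,\infty)^9;\ ta>1,\ |D(e,a,x)|<1\}\subset\R^{10}.\]
The pairs $(t,z)$ with $z\in O_{W_{e,t}}$ form an open semialgebraic subset of $[0,1]\times Z$. Therefore
\[Y_e=\{(t,tz);\ 0\le t\le1,\ z\in X_{W_{e,t}}\}\subset\C^{26}\]
is a compact semialgebraic set, computable from $e$. Its first coordinate is real. By Lemma \ref{Lmeas}, a measure representing a point of $\cP(Y_e)$ is carried by one fiber $\{t=\mathrm{const}\}$. So $Y_e$ is polynomially convex if and only if all these fibers are.

The fiber over $t=0$ is a point. The proof that $X_W$ is polynomially convex exactly when $W$ meets $\Z^k$ used only that $W$ is open, so it applies for every real $t>0$. It shows that the fiber over $t$ is polynomially convex if and only if $S_e$ has an element larger than $1/t$. Thus $Y_e$ is polynomially convex if and only if $S_e$ is infinite.
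\end{proof}

\begin{remark}
Any reduction of the number of unknowns in \eqref{ED} lowers the dimensions. The recent representation of recursively enumerable sets with five integer unknowns by Sun and Xie, reported in \cite{Su}, would replace $23$ and $26$ by $15$ and $18$. We do not rely on it.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
Given a computable bound $d$, one could decide finite polynomial convexity by testing whether $\cP_d(K)=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $K\subset\C^{23}$ be compact and semialgebraic. By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, it is a finite union of sets of the form $\{h_1\ge0,\ldots,h_r\ge0\}$ with real polynomials $h_i$. Each of these is the projection of the compact real algebraic set $\{t_1^2=h_1,\ldots,t_r^2=h_r\}$, which has dimension at most $46$. Resolve the singularities of these sets, then those of their singular loci, and so on. Multiply the resulting manifolds by tori to bring them to dimension $46$, and embed their disjoint union in $\R^{93}$ by a generic linear projection. We obtain a compact real-analytic semialgebraic submanifold $\Sigma\subset\R^{93}$ without boundary and a real-analytic semialgebraic map $\phi:\Sigma\to\C^{23}$ with image $K$.

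All of this can be done over the real algebraic numbers. It is effective, because resolution of singularities is algorithmic \cite{BM}, while the other choices can be found by exhaustive search and checked by the Tarski--Seidenberg algorithm. Now put
\[M=\{(\phi(x),\eta,\eta x);\ x\in\Sigma,\ \eta\in\T\}\subset\C^{23}\times\C^{94}.\]
This is a real-analytic graph over the image of $\T\times\Sigma$ under the automorphism $(\eta,x)\mapsto(\eta,\eta x)$ of $(\C\setminus\{0\})\times\C^{93}$. Hence $M$ is a totally real submanifold. Letting $\eta$ range over $\overline\D$, we see that $K\times\{0\}\subset\cP(M)$. Also, $M$ projects onto $K$. Therefore $0\in\cP(M)$ if and only if $0\in\cP(K)$, and Theorem \ref{T1} applies.
\end{proof}

\section{A uniform degree bound}

Fix a nonempty compact set $K\subset\B$ and $0<\delta<1$. Let $V$ be the extremal function of $K_\delta$, that is, the supremum of all plurisubharmonic functions $u$ on $\C^n$ with $u\le\log^+|z|+O(1)$ and $u\le0$ on $K_\delta$. The function $V$ is continuous, belongs to this class, and vanishes on $K_\delta$ \cite[Section 5.1]{K}. Comparison with balls gives
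\begin{equation}\label{EV}
\log^+\frac{|z|}2\le V(z)\le\log\frac{|z|+1}\delta.
\end{equation}
From now on, $C$ denotes constants that depend only on $n$.

The first lemma places $\cP_d(K)$ in a small sublevel set of $V$. In the plane, estimates of this type are known from work on Hilbert's lemniscate theorem; see \cite{A}. We use $L^2$ extension in the manner of Demailly \cite{D}.

\begin{lemma}\label{LV1}
If $w\in\cP_d(K)$, then $V(w)\le Cd^{-1}\log^2(5/\delta)$.
\end{lemma}

\begin{proof}
We have $w\in\B$. Put $t=d/\log(5/\delta)$. The Ohsawa--Takegoshi theorem \cite{OT}, applied to extension from the point $w$, gives a holomorphic function $f$ on $\{|z|<4\}$ with
\[f(w)=e^{tV(w)},\qquad\int_{|z|<4}|f|^2e^{-2tV}\le C.\]
Here $V=0$ on $K_\delta$, and $tV\le d$ on $4\B$ by \eqref{EV}. The mean value inequality gives $|f|\le C\delta^{-n}$ on $K$ and $|f|\le Ce^d$ on $3\B$. By the Cauchy estimates, the Taylor polynomial $P$ of $f$ of degree $d$ at the origin satisfies $|f-P|\le Ce^d3^{-d}\le C$ on $\B$. Hence
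\[e^{tV(w)}\le|P(w)|+C\le\|P\|_K+C\le C\delta^{-n},\]
and the lemma follows on taking logarithms.
\end{proof}

To pass from sublevel sets to hulls, we look for a level at which the sublevel sets hardly move.

\begin{lemma}\label{LV2}
Let $\eta>0$ and $L=\{V\le\eta\}$. If $\{V\le2\eta\}\subset L_\delta$, then $L\subset\cP(K_{9\delta})$.
\end{lemma}

\begin{proof}
Suppose that some polynomial $P$ has $\|P\|_L>\|P\|_{K_{9\delta}}$. Put
\[\Omega=\{z\in\C^n;\ |P(z)|<\|P\|_{L_{2\delta}}\},\qquad\rho(z)=\dist(z,\C^n\setminus\Omega).\]
Since $P$ is nonconstant, the maximum principle shows that $\min_L\rho=2\delta$. By the hypothesis, $\rho\ge\delta$ on $\{V\le2\eta\}$. Since $K_{9\delta}\subset\Omega$, we have $\rho\ge8\delta$ on $K_\delta$.

The open set $\Omega$ is pseudoconvex, so by Oka's lemma the function
\[u=\frac{2\eta}{\log9}\,\log\frac{8\delta}{\rho}\]
is plurisubharmonic on $\Omega$. It is nonpositive on $K_\delta$, and it is at most $2\eta\log8/\log9<2\eta$ on $\{V\le2\eta\}$. Hence the function that equals $\max(u,V)$ on $\{V<2\eta\}$ and $V$ elsewhere is plurisubharmonic on $\C^n$, and it is admissible in the definition of $V$. It follows that $u\le V\le\eta$ on $L$. But at a point of $L$ where $\rho=2\delta$ we have $u=\eta\log16/\log9>\eta$, a contradiction.
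\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta=\eps/9$, and put
\[J=\lfloor(13/\delta)^{2n}\rfloor,\qquad L^j=\{V\le2^{-j}\},\quad j\ge0.\]
These sets decrease, and they lie in $6\B$ by \eqref{EV}. Suppose that for each $j=0,\ldots,J$ there were a point $z_j\in L^j$ with $\dist(z_j,L^{j+1})>\delta$. The $J+1$ balls of radius $\delta/2$ about these points would be disjoint and contained in $\frac{13}2\B$, which is impossible by comparison of volumes.

So Lemma \ref{LV2} applies with $\eta=2^{-j-1}$ for some $j\le J$, and it gives $L^{J+1}\subset\cP(K_\eps)$. By Lemma \ref{LV1}, we have $\cP_d(K)\subset L^{J+1}$ as soon as $d\ge C2^{J+1}\log^2(5/\delta)$. This quantity is at most $\exp(C_n\eps^{-2n})$.
\end{proof}

\section{Sharpness of the degree bound}

We fit a holomorphic rectangle with aspect ratio of order $\eps^{-2n}$, together with a tube of radius of order $\eps$ around it, into a bounded polynomially convex set. The example is obtained by cutting a long channel into this rectangle. For $\ell\ge1$, let
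\begin{align*}
R(\ell)&=\{s\in\C;\ |\Real s|\le\ell,\ |\Imag s|\le1\},\\
R^+(\ell)&=\{s\in\C;\ |\Real s|\le\ell+1,\ |\Imag s|\le2\}.
\end{align*}
The facts about extremal length and harmonic measure used below can be found in \cite{GM}.

\begin{lemma}\label{Lsnake}
There is an absolute constant $0<c<1$ with the following property. If $\ell\ge1$, $0<\eps<c$ and $\ell'=c\ell/\eps^2$, then there is an injective holomorphic map $\psi$ from a neighborhood of $R^+(\ell')$ into $R(\ell)$ such that
\[\psi(s+\D)\supset\psi(s)+\eps\D,\qquad s\in R(\ell').\]
\end{lemma}

\begin{proof}
Let $b=M\eps$, where the absolute constant $M$ is chosen below, and take $c$ so small that $b\le\frac12$. From the interior of $R(\ell)$, remove vertical slits of length $2-b$ on the lines $\Real s=jb$, $|j|b<\ell$. Attach them to the top side for even $j$ and to the bottom side for odd $j$. Regard the remaining simply connected domain $\Omega$ as a quadrilateral with the same four corners. Let $\psi$ be the conformal map of a rectangle $\{|\Real s|<\Lambda,\ |\Imag s|<3\}$ onto $\Omega$ under which the vertical sides correspond.

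Every curve in $\Omega$ joining the vertical sides has length at least $\ell/b$, and $\Omega$ has area $4\ell$. The definition of extremal length gives $\Lambda/3\ge\ell/(4b^2)$. Thus $\Lambda\ge\ell'+3$ if $c$ is small in terms of $M$.

The horizontal sides correspond to two parts of $\partial\Omega$ at distance at least $b$ from each other. For $s\in R(\ell')$, both have harmonic measure at $\psi(s)$ bounded below by a positive absolute constant, and one of them misses the disk of radius $b/3$ about $\psi(s)$. By Beurling's estimate, the harmonic measure of that part is $O\bigl((\dist(\psi(s),\partial\Omega)/b)^{1/2}\bigr)$. Hence $\dist(\psi(s),\partial\Omega)\ge c'b$. The Schwarz lemma for $\psi^{-1}$, which takes values in a strip of width $6$, gives $|\psi'(s)|\ge c''b$. Here $c'$ and $c''$ are absolute constants. With $M=4/c''$, the assertion follows from Koebe's one-quarter theorem.
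\end{proof}

\begin{lemma}\label{Ltube}
For every $n\ge1$ there is $0<\theta_n<1$ such that, for $0<\eps<c$, one can find a number $\ell\ge\max(1,\theta_n\eps^{-2n})$, a polynomially convex compact set $X\subset\C^n$, a function $h$ holomorphic near $X$, and a map $\gamma$ into $\C^n$ holomorphic near $R(\ell)$, with the following properties for every $s\in R(\ell)$:
\begin{itemize}
\item[(a)] $\gamma(s)+\theta_n\eps\B\subset X$, and $|h-s|\le1$ on this ball;
\item[(b)] $h(\gamma(s))=s$, and all coordinates of $\gamma(s)$ have modulus at most $3$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=1$, apply Lemma \ref{Lsnake} to $R(1)$, and take $\theta_1=c$, $\ell=c/\eps^2$, $\gamma=\psi$, $X=\psi(R^+(\ell))$ and $h=\psi^{-1}$.

Suppose that $\ell,X,h,\gamma$ have been found in dimension $n$. Put
\[Y=\{(z,\xi)\in X\times\C;\ |\xi e^{-ih(z)}-1|\le\tfrac12\},\]
\[\tilde h(z,\xi)=h(z)-i\Log\bigl(\xi e^{-ih(z)}\bigr),\qquad\tilde\gamma(s)=(\gamma(s),e^{is}).\]
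The compact set $Y$ is polynomially convex by \eqref{EOW}, and $\tilde h(\tilde\gamma(s))=s$. Let $s\in R(\ell)$. On the ball of radius $\theta_n\eps/30$ about $\tilde\gamma(s)$ we have $|h(z)-s|\le1/30$ by the Schwarz lemma, and $|\xi e^{-is}-1|\le\eps/10$. So this ball lies in $Y$. On it, $\tilde h$ and $s-i\Log(\xi e^{-is})$ are branches of $-i\log\xi$ that agree at the center, hence everywhere. Therefore
\begin{equation}\label{Efine}
|\tilde h-s|<\eps\qquad\text{on }\tilde\gamma(s)+\tfrac1{30}\theta_n\eps\B.
\end{equation}
Now take $\ell'$ and $\psi$ from Lemma \ref{Lsnake}, and set
\[X'=Y\cap\tilde h^{-1}\bigl(\psi(R^+(\ell'))\bigr),\qquad h'=\psi^{-1}\circ\tilde h,\qquad\gamma'=\tilde\gamma\circ\psi.\]
Since $\psi(R^+(\ell'))$ is a closed Jordan domain, $X'$ is polynomially convex. By \eqref{Efine} and Lemma \ref{Lsnake}, the data $\ell',X',h',\gamma'$ have the required properties with $\theta_{n+1}=c\theta_n/30$.
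\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\eps$ be small, and take $\ell,X,h,\gamma$ from Lemma \ref{Ltube}. Put
\[S=\{s\in\C;\ \Real s>-\tfrac1{20},\ |\Imag s|<\tfrac1{20}\},\qquad r=\theta_n\eps/80,\]
\[K=\gamma(R(\ell)\setminus S)\cup\bigl(\gamma(-\tfrac12)+r\B\bigr),\qquad w=\gamma(0).\]
Each point $z\in K_r$ is within $2r$ of some $\gamma(s)$ with $s\in R(\ell)\setminus S$. Hence $z\in X$, and $|h(z)-s|\le1/40$ by the Schwarz lemma. So $h(K_r)$ misses the ray $[0,\infty)$, and its polynomial hull does not contain $h(w)=0$. By \eqref{EOW},
\[w\notin\cP(K_r).\]

We claim that $w\in\cP_d(K)$ for all $d\le e^\ell$. If not, Lemma \ref{Lmeas} gives a polynomial $P$ of degree at most $e^\ell$ with $P(w)=0$ and $\Real P>0$ on $K$. Put $F=P\circ\gamma$, and normalize $P$ so that $|F(-\frac12)|=1$. We use the following form of Harnack's inequality: if a holomorphic function $f$ has positive real part on a ball with center $x$, then $|f|\le3|f(x)|$ on the concentric ball of half the radius.

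First, $|P|\le3$ on $\gamma(-\frac12)+\frac r2\B$. The Bernstein--Walsh inequality for this ball and the bound $\ell\ge\theta_n\eps^{-2n}$ give
\begin{equation}\label{Ecrude}
\log|F|\le\log3+e^\ell\log(C/r)\le C\ell e^\ell\qquad\text{on }R(\ell).
\end{equation}
Next, consider the rectangles
\[T_x=\{s\in\C;\ -1<\Real s<x,\ |\Imag s|<\tfrac1{10}\},\qquad 1\le x\le\ell-1.\]
We have $\Real F>0$ on $R(\ell)\setminus S$. Apply Harnack's inequality to disks of radius $\frac14$ centered on the lines $\Imag s=\pm\frac12$. It shows that along these lines $|F|$ grows by a factor of at most $3^8<e^9$ per unit of length. Chains with a bounded number of further disks join $-\frac12$ to these lines, and join these lines to any point on the left or horizontal sides of $T_{\ell-1}$. On these three sides, therefore,
\begin{equation}\label{Ewall}
\Real F>0,\qquad|F(s)|\le Ce^{9\Real s}.
\end{equation}

Since $T_x$ has height $\frac15$ and $5\pi>15$, the harmonic measure of its right side at $s$ is at most $Ce^{-15(x-\Real s)}$. Applying this with $x=\ell-1$ to the subharmonic function $\log|F(s)e^{-9s}|$, and using \eqref{Ecrude} and \eqref{Ewall}, we obtain
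\[\log|F(s)e^{-9s}|\le C+C\ell e^\ell e^{-15\ell/2}\le C,\qquad s\in\overline{T_{\ell/2}}.\]
Applying it with $x=\ell/2$ to the harmonic function $\Real F$, we then obtain
\[\Real F>-\eta\quad\text{on }T_1,\qquad\text{where }\eta=Ce^{9\ell/2}e^{-15\ell/2}=Ce^{-3\ell}.\]
The function $F+\eta$ has positive real part on $T_1$ and equals $\eta$ at the origin. Harnack's inequality gives $|F(-\frac12)|\le C\eta$. For small $\eps$ this contradicts the normalization, and the claim follows.

Finally, $K\subset4\sqrt n\,\B$. After rescaling by $1/(4\sqrt n)$, the set lies in $\B$, and $r$ becomes a fixed multiple of $\eps$. Since $\ell\ge\theta_n\eps^{-2n}$, this proves the theorem.
\end{proof}

\end{document}
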